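\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The variational principle on Lie algebroids]
{Explicit charts for the variational principle on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Mart\'{\i}nez's theorem that, on an arbitrary Lie
algebroid, the solutions of Lagrange's equations are the critical points of
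the action on a Banach manifold of admissible curves. The charts of this
manifold are written down in terms of the flows of finitely many sections.
They are justified by Cartan's formula, one linear differential equation and
the inverse function theorem. The Frobenius theorem is not used.
\end{abstract}

\maketitle

\section{Introduction}

Lie algebroids provide a common language for the Euler--Lagrange,
Euler--Poincar\'e and Lagrange--Poincar\'e equations of Mechanics. This point
of view goes back to Weinstein~\cite{W}, who also derived the equations from a
variational principle when the algebroid comes from a Lie groupoid.
Mart\'{\i}nez~\cite{M} removed the integrability hypothesis. He showed that
the admissible curves in any Lie algebroid $E$ form a Banach manifold whose
connected components are the $E$-homotopy classes, and that the critical
points of the action on this manifold, with fixed base endpoints, are exactly
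the solutions of Lagrange's equations.

Once the manifold and its tangent spaces are known, the theorem is an
integration by parts. The work lies in the manifold. In~\cite{M}, following
Crainic and Fernandes~\cite{CF}, it is obtained in four steps. A
transversality argument shows that the admissible curves form a submanifold of
a manifold of curves. The admissible variations are shown to form a smooth
subbundle, of finite codimension, of its tangent bundle. This subbundle is
proved to be involutive, by extending variations to time-dependent sections
and taking complete lifts. Finally, the Frobenius theorem for Banach manifolds
produces the leaves. We know of no earlier proof which avoids this route.
Grabowska and Grabowski~\cite{GG} reach the equations more quickly, and on
more general algebroids, but there the variations are prescribed as part of
the problem and need not be the tangent vectors of any manifold.

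Our aim is to obtain the same manifold and the same theorem without any of
these four steps, by exhibiting the charts.

\subsubsection*{Description of the results and organization of the paper}
Section~\ref{prelim} collects definitions and elementary facts. In
Section~\ref{homotopy} we compose the flows of $N$ sections of $E$ into one
morphism of finite-dimensional Lie algebroids,
\[
\mu\colon T\R^N\times E\to E .
\]
A curve $u$ in $\R^N$ then transforms a curve $z$ in $E$ into the curve
$u*z=\mu(u,\dot u,z)$. Because $\mu$ is a morphism, this operation preserves
admissibility, and its derivatives with respect to $u$ are admissible
variations. In Section~\ref{space} we let $z$ run over a slice through a given
admissible curve. The inverse function theorem turns $(u,z)\mapsto u*z$ into a
product chart in which the admissible variations are the directions of the
first factor. The manifold structure and its components are read off from
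these charts. The variational principle is Theorem~\ref{main}, in
Section~\ref{variational}.

The statements proved here are those of~\cite{M} and~\cite{CF}; only the
construction of the manifold is claimed as new, and its ingredients have
precedents. That the flow of one section gives a homotopy of morphisms, which
is the case $N=1$ of $\mu$, is known: see \cite[Remark~4.8]{BP} and
\cite[Section~5]{BF}, and compare \cite[Proposition~3]{M}. Charts made of
flows come from the orbit theorems of Sussmann~\cite{Su} and Stefan~\cite{St},
and Nistor~\cite{N} used them for groupoids. The slice argument is modelled on
the usual one in gauge theory~\cite{FU}. The integration by parts is that
of~\cite{M}. No result of these papers is assumed below.

\medskip
\paragraph*{\textit{Notation}}
We fix an interval $J=[t_0,t_1]$ with $t_0<t_1$ and put $I=[0,1]$. Manifolds,
bundles and maps are smooth unless another class is indicated, and repeated
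indices are summed. Maps are applied to curves pointwise, and $0_\gamma$ is the
zero section along a curve $\gamma$.

\section{Preliminaries}\label{prelim}

\subsubsection*{Lie algebroids}
Let $\tau\colon E\to M$ be a Lie algebroid with anchor $\rho$
(see~\cite{Mk}). Coordinates $x^i$ on $M$ and a local frame $e_\alpha$, with
dual frame $e^\alpha$, give coordinates $(x^i,y^\alpha)$ on $E$. We write
$\rho(e_\alpha)=\rho^i_\alpha\,\partial/\partial x^i$ and
$[e_\alpha,e_\beta]=C^\nu_{\alpha\beta}e_\nu$. Sections of $\bigwedge E^*$ are
called forms, and a $1$-form $\theta$ defines a fibrewise linear function
$\hat\theta$ on $E$. The differential of $E$ is the graded derivation of forms
determined by
\[
df=\rho^i_\alpha\pd{f}{x^i}\,e^\alpha,\qquad
de^\nu=-\tfrac12C^\nu_{\alpha\beta}\,e^\alpha\wedge e^\beta .
\]
The Jacobi identity says that $d^2=0$. A vector bundle map $\Phi$ between Lie
algebroids, over a map $\varphi$, is a \emph{morphism} if $\Phi^*d=d\,\Phi^*$.
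On functions this reads $\rho\circ\Phi=T\varphi\circ\rho$.

\subsubsection*{The map $\Xi$}
A continuous curve $a\colon J\to E$ is \emph{admissible} if its base curve
$\gamma=\tau\circ a$ is $C^1$ and $\dot\gamma=\rho(a)$. For such a curve, and a
$C^1$ section $\sigma$ of $E$ along $\gamma$, the \emph{admissible variation}
$\Xi_a(\sigma)$ is the vector field along $a$ defined by
\begin{equation}\label{xi}
\Xi_a(\sigma)(f\circ\tau)=\pai{df}{\sigma},\qquad
\Xi_a(\sigma)\hat\theta=\frac{d}{dt}\pai{\theta}{\sigma}+d\theta(\sigma,a),
\end{equation}
for all functions $f$ on $M$ and all $1$-forms $\theta$. Taking $f=x^i$ and
$\theta=e^\nu$ gives the expression used in~\cite{M},
\begin{equation}\label{xiloc}
\Xi_a(\sigma)=\rho^i_\alpha\sigma^\alpha\pd{}{x^i}
+\bigl(\dot\sigma^\nu+C^\nu_{\alpha\beta}a^\alpha\sigma^\beta\bigr)\pd{}{y^\nu}.
\end{equation}
Conversely, \eqref{xiloc} implies \eqref{xi} by the Leibniz rule, because
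$\frac{d}{dt}f(\gamma)=\pai{df}{a}$.

A morphism $\Phi$ sends admissible curves to admissible curves. The right-hand
sides of~\eqref{xi} involve only $d$, and
$\hat\theta\circ\Phi=\widehat{\Phi^*\theta}$. Applying~\eqref{xi} to $\Phi^*f$
and $\Phi^*\theta$ therefore gives
\begin{equation}\label{natural}
T\Phi\bigl(\Xi_a(\sigma)\bigr)=\Xi_{\Phi(a)}\bigl(\Phi(\sigma)\bigr).
\end{equation}

\subsubsection*{The flow of a section}
Let $\eta$ be a compactly supported section of $E$, and let
$d_\eta=i_\eta d+d\,i_\eta$. The vector field on $E$ which sends $f\circ\tau$
to $(d_\eta f)\circ\tau$ and $\hat\theta$ to $\widehat{d_\eta\theta}$ is linear
and projects to the complete vector field $\rho(\eta)$. Its flow $\Phi_s$ is
thus defined for all $s$ and consists of vector bundle automorphisms. It
satisfies
\[
\frac{d}{ds}\Phi_s^*=\Phi_s^*d_\eta=d_\eta\Phi_s^*
\]
on functions and $1$-forms, and hence on all forms. Since $d^2=0$, the
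operators $d$ and $d_\eta$ commute. So $\Phi_{-s}^*\,d\,\Phi_s^*$ does not
depend on $s$, and each $\Phi_s$ is a morphism. This is our only use of the
Jacobi identity.

\subsubsection*{Manifolds of curves}
We use the following standard facts~\cite{P,AGS}. For a finite-dimensional
manifold $X$ and an integer $k\ge0$, the set $C^k(J,X)$ is a Hausdorff Banach
manifold, and its tangent space at $a$ consists of the $C^k$ vector fields
along $a$. The construction respects products. Composition with a smooth map
$g$ is smooth, and its tangent map is composition with $Tg$. If $\Exp$ is the
exponential map of a complete Riemannian metric on $X$, then $Z\mapsto\Exp Z$
is a smooth map $T_aC^k(J,X)\to C^k(J,X)$ whose derivative at $0$ is the
identity.

\section{Homotopy of $E$-paths}\label{homotopy}

\subsection{Paths, variations and homotopies}
Put $\cC=C^1(J,E)$. An \emph{$E$-path} is an admissible curve of class $C^1$,
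and $\cA\subset\cC$ denotes the set of $E$-paths. The base curve $\gamma$ of an
$E$-path $a$ is $C^2$. We let $\Sigma_\gamma$ be the Banach space of $C^2$
sections of $E$ along $\gamma$ which vanish at $t_0$ and $t_1$, and we put
\[
F_a=\Xi_a(\Sigma_\gamma)\subset T_a\cC .
\]

\begin{definition}[\cite{CF,M}]
An \emph{$E$-homotopy} from $a_0$ to $a_1$ is a $C^1$ morphism
$a\,dt+b\,ds\colon TI\times TJ\to E$ such that $a(0,\cdot)=a_0$,
$a(1,\cdot)=a_1$ and $b(s,t_0)=b(s,t_1)=0$ for all $s$.
\end{definition}

Write $a_s=a(s,\cdot)$ and $b_s=b(s,\cdot)$. By~\eqref{xi}, the morphism
condition on functions and $1$-forms says precisely that
\begin{equation}\label{hom}
a_s\in\cA\qquad\text{and}\qquad \partial_sa_s=\Xi_{a_s}(b_s)
\qquad\text{for all }s\in I.
\end{equation}

\subsection{Deforming curves by flows}
The product Lie algebroid $T\R^N\times E$ over $\R^N\times M$ has anchor
$\id\times\rho$, and in the frame $\partial/\partial u^j,e_\alpha$ its only
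nonzero structure functions are those of $E$. We write its elements as
$(u,w,b)$, with $u,w\in\R^N$ and $b\in E$.

\begin{proposition}\label{mu}
Let $\eta_1,\dots,\eta_N$ be compactly supported sections of $E$. There is a
morphism $\mu\colon T\R^N\times E\to E$, over a map
$\varphi\colon\R^N\times M\to M$, such that every $\varphi_u=\varphi(u,\cdot)$
is a diffeomorphism of $M$ and
\begin{equation}\label{muzero}
\mu(0,w,b)=b+w^j\eta_j(\tau(b)).
\end{equation}
\end{proposition}

\begin{proof}
For a single section $\eta$, with flow $\Phi_s$, define
\[
\mu_\eta(s,w,b)=\Phi_s\bigl(b+w\,\eta(\tau(b))\bigr).
\]
A form on $T\R\times E$ can be written $\omega_s+ds\wedge\beta_s$, where
$\omega_s$ and $\beta_s$ are forms on $E$ depending on $s$, and its
differential is
\begin{equation}\label{dprod}
d\omega_s+ds\wedge(\partial_s\omega_s-d\beta_s).
\end{equation}
Let $\omega$ be a form on $E$ and put $\omega_s=\Phi_s^*\omega$. Then
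$\mu_\eta^*\omega=\omega_s+ds\wedge i_\eta\omega_s$. Since
$\partial_s\omega_s=d_\eta\omega_s$ and $d\omega_s=\Phi_s^*d\omega$, the
differential of $\mu_\eta^*\omega$ is
\[
d\omega_s+ds\wedge(d_\eta\omega_s-d\,i_\eta\omega_s)
=d\omega_s+ds\wedge i_\eta d\omega_s=\mu_\eta^*d\omega .
\]
This settles the case $N=1$. If $\mu'$ is the morphism for
$\eta_2,\dots,\eta_N$, then $\id_{T\R}\times\mu'$ is a morphism
by~\eqref{dprod}, and $\mu=\mu_{\eta_1}\circ(\id_{T\R}\times\mu')$ has the
required properties.
\end{proof}

For a $C^1$ curve $u\colon J\to\R^N$ and a continuous curve $z\colon J\to E$ we
define
\[
u*z=\mu(u,\dot u,z).
\]
When $E$ is a Lie algebra this is the gauge transformation
$\Ad_{g^{-1}}z+g^{-1}\dot g$, where $g=e^{u^N\eta_N}\cdots e^{u^1\eta_1}$.

\begin{corollary}\label{star}
The curve $u*z$ is admissible if and only if $z$ is. In that case, with
$\zeta=\tau\circ z$, every $C^1$ curve $v\colon J\to\R^N$ satisfies
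\begin{equation}\label{der}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}(u+\epsilon v)*z
=\Xi_{u*z}\bigl(\mu(u,v,0_\zeta)\bigr).
\end{equation}
\end{corollary}

\begin{proof}
The base curve $\varphi(u,\zeta)$ of $u*z$ is $C^1$ if and only if $\zeta$ is,
and then
\[
\frac{d}{dt}\varphi(u,\zeta)-\rho(u*z)
=T\varphi(\dot u,\dot\zeta)-T\varphi(\dot u,\rho(z))
=T\varphi_u\bigl(\dot\zeta-\rho(z)\bigr).
\]
As $T\varphi_u$ is invertible, the first claim follows. If $z$ is admissible,
then $(u,\dot u,z)$ is admissible in $T\R^N\times E$. By~\eqref{xiloc}, the
velocity of $\epsilon\mapsto(u+\epsilon v,\dot u+\epsilon\dot v,z)$ at
$\epsilon=0$ is $\Xi_{(u,\dot u,z)}(u,v,0_\zeta)$. Now apply~\eqref{natural}
to~$\mu$.
\end{proof}

\section{The space of $E$-paths}\label{space}

\subsection{Product charts}
Fix an $E$-path $a$ with base curve $\gamma$. Choose compactly supported
sections $\eta_1,\dots,\eta_N$ and $1$-forms $\theta^1,\dots,\theta^N$ such
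that
\begin{equation}\label{frame}
\pai{\theta^j}{b}\,\eta_j(\tau(b))=b
\qquad\text{whenever }\tau(b)\in\gamma(J).
\end{equation}
To find them, cover $\gamma(J)$ by finitely many local frames, and multiply
these frames and their duals by cut-off functions whose squares add up to $1$
on $\gamma(J)$. Put $\Theta(b)=(\pai{\theta^j}{b})_j\in\R^N$, and let $\mu$ be
the morphism of Proposition~\ref{mu}. By~\eqref{muzero} and~\eqref{frame},
\begin{equation}\label{unit}
\mu(0,\Theta(b),0_m)=b\qquad\text{for }m\in\gamma(J),\ b\in E_m .
\end{equation}

\begin{lemma}\label{left}
The bounded operator $\Xi_a\colon\Sigma_\gamma\to T_a\cC$ has a bounded left
inverse~$\ell$.
\end{lemma}

\begin{proof}
For $Z\in T_a\cC$ let $\lambda(Z)=(Z\hat\theta^j)\,\eta_j(\gamma)$, a $C^1$
section along $\gamma$. By~\eqref{xi} and~\eqref{frame}, in a $C^2$ frame along
$\gamma$ the operator $\sigma\mapsto\lambda(\Xi_a(\sigma))$ has the form
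$\dot\sigma+B(t)\sigma$, with $B$ of class $C^1$. Hence the linear initial
value problem
\[
\lambda(\Xi_a(\sigma))=\lambda(Z),\qquad\sigma(t_0)=0,
\]
has a unique $C^2$ solution $\sigma_Z$, and $Z\mapsto\sigma_Z$ is bounded and
linear. Set
\[
\ell(Z)=\sigma_Z-\frac{t-t_0}{t_1-t_0}\,
\pai{\theta^j}{\sigma_Z(t_1)}\,\eta_j(\gamma),
\]
which lies in $\Sigma_\gamma$ by~\eqref{frame}. If $Z=\Xi_a(\sigma)$ with
$\sigma\in\Sigma_\gamma$, then $\sigma_Z=\sigma$, and so $\ell(Z)=\sigma$.
\end{proof}

Thus $T_a\cC=F_a\oplus Q$, where $Q=\ker\ell$ is closed. Choose a complete
Riemannian metric on the manifold $E$, and define
\[
H\colon\Sigma_\gamma\times Q\to\cC,\qquad H(\sigma,Z)=\Theta(\sigma)*\Exp Z .
\]

\begin{proposition}\label{chart}
There are open balls $U\subset\Sigma_\gamma$ and $V\subset Q$, centred at $0$,
such that $H$ maps $U\times V$ diffeomorphically onto an open neighbourhood of
$a=H(0,0)$ in $\cC$, and
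\begin{enumerate}
\item $H(U\times\{0\})\subset\cA$;
\item if $(\sigma,Z)\in U\times V$ and $c=H(\sigma,Z)\in\cA$, then
$T_{(\sigma,Z)}H$ maps $\Sigma_\gamma\times\{0\}$ onto $F_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=\Theta(\sigma)$, $z=\Exp Z$ and $\zeta=\tau\circ z$. The map
$\sigma\mapsto(u,\dot u)$ is bounded and linear from $\Sigma_\gamma$ to
$C^1(J,\R^{2N})$, so $H$ is smooth. We have $H(0,Z)=\Exp Z$. Together
with~\eqref{der} and~\eqref{unit}, this gives
\[
T_{(0,0)}H(\sigma',Z')=\Xi_a(\sigma')+Z'.
\]
By Lemma~\ref{left} this is an isomorphism, so the inverse function theorem
provides $U$ and $V$. Property~(1) follows from Corollary~\ref{star}.

Let $c=H(\sigma,Z)$ and consider the linear maps
\[
A(t)\colon E_{\gamma(t)}\to E_{\tau(c(t))},\qquad
A(t)b=\mu\bigl(u(t),\Theta(b),0_{\zeta(t)}\bigr).
\]
They depend continuously on $(t,u(t),\zeta(t))$, and by~\eqref{unit} they are
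the identity when $(\sigma,Z)=0$. Since $J$ is compact, we can shrink $U$ and
$V$ so that all of them are invertible.

Suppose now that $c\in\cA$. Then $z$ is admissible by Corollary~\ref{star}. So
$\zeta$ is $C^2$, and hence so is $A$. It follows that
$\sigma'\mapsto A\sigma'$ is a bijection from $\Sigma_\gamma$ onto
$\Sigma_{\tau\circ c}$. By~\eqref{der},
\begin{equation}\label{TH}
T_{(\sigma,Z)}H(\sigma',0)=\Xi_c(A\sigma'),
\end{equation}
and this proves~(2).
\end{proof}

\subsection{Manifold structure}
We say that a smooth map $f\colon Y\to\cC$ from a Banach manifold is
\emph{tangent to $F$} if $f(y)\in\cA$ and $Tf(T_yY)\subset F_{f(y)}$ for every
$y\in Y$.

\begin{theorem}\label{manifold}
The set $\cA$ has a unique structure of Banach manifold, denoted $\cP(J,E)$,
for which the inclusion into $\cC$ is smooth and maps $T_a\cP(J,E)$ bijectively
onto $F_a$ for every $a$. Every map tangent to $F$ is smooth as a map into
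$\cP(J,E)$. The endpoints of the base curve are locally constant on
$\cP(J,E)$.
\end{theorem}

\begin{proof}
For each $a\in\cA$ take $H$ and $U$ as in Proposition~\ref{chart}, and put
\[
\psi_a\colon U\to\cA,\qquad \psi_a(\sigma)=H(\sigma,0)=\Theta(\sigma)*a .
\]
This map is injective, and $T_\sigma\psi_a$ is a bijection onto
$F_{\psi_a(\sigma)}$.

Let $f$ be tangent to $F$, and let $f(y_0)\in\psi_a(U)$. On a connected
neighbourhood of $y_0$ we can write $f=H(g,h)$, with $g$ and $h$ smooth. By
Proposition~\ref{chart}(2) the derivative of $h$ vanishes, so $h=h(y_0)=0$ and
$f=\psi_a\circ g$ there. Therefore $f^{-1}(\psi_a(U))$ is open, and
$\psi_a^{-1}\circ f$ is smooth on it.

Taking $f=\psi_{a'}$, we see that the maps $\psi_a^{-1}$ form a smooth atlas on
$\cA$. The resulting manifold $\cP(J,E)$ has the required tangent spaces, and
it is Hausdorff because it injects continuously into $\cC$. Taking $f$
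arbitrary, we obtain the second assertion. The third holds because
$\Theta(\sigma)$ vanishes at $t_0$ and $t_1$, and $\varphi_0=\id$.

Finally, let $\cP'$ be another structure as in the statement. Its inclusion
into $\cC$ is tangent to $F$, so the identity $\cP'\to\cP(J,E)$ is smooth. Its
tangent maps are bijective, so it is a diffeomorphism by the open mapping and
inverse function theorems.
\end{proof}

The manifold in \cite[Section~4]{M} has the same underlying set, is smoothly
included in $\cC$, and has the tangent spaces $F_a$. By uniqueness, it is our
$\cP(J,E)$.

\subsection{Connected components}
The variational principle does not depend on the next proposition, which
completes the description of $\cP(J,E)$.

\begin{remark}\label{lower}
Lemma~\ref{left} and Proposition~\ref{chart} hold, with the same proofs, when
one derivative is dropped. That is, we keep $a$, $\eta_j$, $\theta^j$ and the
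metric, but replace $\cC$ by $C^0(J,E)$, $\cA$ by the set of all admissible
curves, and $C^2$ by $C^1$ in the definition of the spaces $\Sigma$. This is
why $\Xi$ and Corollary~\ref{star} were formulated for continuous curves. The
new maps $\ell$ and $H$ are given by the same formulas, so they extend the old
ones.
\end{remark}

\begin{proposition}\label{components}
The connected components of $\cP(J,E)$ are the $E$-homotopy classes.
\end{proposition}

\begin{proof}
Two points of a component are joined by a smooth curve $s\mapsto a_s$. Its
velocity is $\Xi_{a_s}(b_s)$ for some $b_s\in\Sigma_{\tau\circ a_s}$, which is
unique by Lemma~\ref{left}. In a chart, where $a_s=\psi_a(\sigma_s)$,
formula~\eqref{TH} gives
$b_s=\mu(\Theta(\sigma_s),\Theta(\partial_s\sigma_s),0_\gamma)$. So $a_s(t)$
and $b_s(t)$ are $C^1$ in $(s,t)$, and by~\eqref{hom} they form an
$E$-homotopy.

Conversely, for an $E$-homotopy the curve $s\mapsto a_s$ is continuous in $\cC$
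and of class $C^1$ in $C^0(J,E)$. Fix $s_0$ and take the chart $H$ at
$a_{s_0}$. For $s$ near $s_0$ we have $a_s=H(\sigma_s,Z_s)$, where
$(\sigma_s,Z_s)$ is continuous in $s$ and vanishes at $s_0$. These are also the
coordinates of $a_s$ in the extended chart of Remark~\ref{lower}. There $Z_s$
is differentiable, and its derivative is zero by~\eqref{hom} and
Proposition~\ref{chart}(2). Thus $a_s=\psi_{a_{s_0}}(\sigma_s)$ near $s_0$.
Hence $s\mapsto a_s$ is continuous in $\cP(J,E)$, and it stays in one
component.
\end{proof}

\section{Variational description}\label{variational}

For a Lagrangian $L\in C^\infty(E)$, Lagrange's equations are
\begin{equation}\label{EL}
\frac{d}{dt}\pd{L}{y^\alpha}+\pd{L}{y^\nu}C^\nu_{\alpha\beta}y^\beta
=\rho^i_\alpha\pd{L}{x^i},\qquad \dot x^i=\rho^i_\alpha y^\alpha .
\end{equation}
Given $m_0,m_1\in M$, let $\cP(J,E)_{m_0}^{m_1}$ be the set of $E$-paths whose
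base curve goes from $m_0$ to $m_1$. Neither the regularity of $L$ nor the
integrability of $E$ is assumed.

\begin{theorem}[\cite{M}]\label{main}
The set $\cP(J,E)_{m_0}^{m_1}$ is open and closed in $\cP(J,E)$, and hence is a
Banach manifold. The action $S(a)=\int_{t_0}^{t_1}L(a(t))\,dt$ is a smooth
function on it. A path $a\in\cP(J,E)_{m_0}^{m_1}$ is a critical point of $S$ if
and only if it solves~\eqref{EL}.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{manifold}. The action is smooth
on $\cC$, being composition with $L$ followed by a bounded linear functional.
So it is smooth on $\cP(J,E)$. By Theorem~\ref{manifold} again, $a$ is critical
if and only if
\[
T_aS(\Xi_a(\sigma))=\int_{t_0}^{t_1}\Xi_a(\sigma)L\;dt
\]
vanishes for every $\sigma\in\Sigma_\gamma$. Put
$p_\alpha=(\partial L/\partial y^\alpha)(a)$, a $C^1$ function of $t$.
By~\eqref{xiloc},
\[
\Xi_a(\sigma)L=\frac{d}{dt}(p_\alpha\sigma^\alpha)
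+\mathcal E_\alpha\sigma^\alpha,
\qquad
\mathcal E_\alpha=\rho^i_\alpha\pd{L}{x^i}-\dot p_\alpha
-p_\nu C^\nu_{\alpha\beta}a^\beta .
\]
The function
$p_\alpha\sigma^\alpha=\frac{d}{d\epsilon}\big|_{0}L(a+\epsilon\sigma)$ is
defined on all of $J$ independently of coordinates, and it vanishes at the
endpoints. Hence the $\mathcal E_\alpha$ are the components of a continuous
section $\mathcal E$ of $E^*$ along $\gamma$, and
\[
T_aS(\Xi_a(\sigma))=\int_{t_0}^{t_1}\pai{\mathcal E}{\sigma}\,dt .
\]
Testing with $\sigma=\chi\,e_\alpha(\gamma)$, for bump functions $\chi$ of $t$,
we see that this vanishes for all $\sigma\in\Sigma_\gamma$ if and only if
$\mathcal E=0$. That is the first equation in~\eqref{EL}, and the second holds
for every $E$-path.
\end{proof}

\section{Conclusions}

The manifold on which Lagrange's equations become variational has the explicit
charts $\sigma\mapsto\Theta(\sigma)*a$. The integrability of the admissible
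variations, which in~\cite{CF,M} is a statement about a distribution on an
infinite-dimensional manifold, has been reduced to the finite-dimensional fact
that $\mu$ is a morphism. The smoothness of the map $a\mapsto\Phi(a)$ induced
by a morphism $\Phi$, on which the reduction theory of~\cite{M} rests, also
follows at once from~\eqref{natural} and Theorem~\ref{manifold}.

We never needed the coarser manifold structure that $\cA$ carries as a
submanifold of a space of curves. That structure remains the relevant one for
comparing different homotopy classes, as in the integrability
problem~\cite{CF} and in the treatment of Lagrange multipliers in~\cite{M}.

\begin{thebibliography}{99}

\bibitem{AGS}
\textsc{Amiri H, Gl\"ockner H and Schmeding A},
\textsl{Lie groupoids of mappings taking values in a Lie groupoid},
Arch. Math. (Brno) \textbf{56} (2020) 307--356, Appendix~A.

\bibitem{BF}
\textsc{Brahic O and Frejlich P},
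\textsl{Homotopy of representations up to homotopy},
Preprint 2026, arXiv:2607.14060.

\bibitem{BP}
\textsc{Brahic O and Pasievitch D},
\textsl{Lie groupoids and their natural transformations},
arXiv:1910.04505.

\bibitem{CF}
\textsc{Crainic M and Fernandes RL},
\textsl{Integrability of Lie brackets},
Ann. of Math. (2) \textbf{157} (2003) 575--620.

\bibitem{FU}
\textsc{Freed DS and Uhlenbeck KK},
\textsl{Instantons and four-manifolds},
Springer-Verlag, 1984.

\bibitem{GG}
\textsc{Grabowska K and Grabowski J},
\textsl{Variational calculus with constraints on general algebroids},
J. Phys. A: Math. Theor. \textbf{41} (2008) 175204; arXiv:0712.2766.

\bibitem{Mk}
\textsc{Mackenzie KCH},
\textsl{General theory of Lie groupoids and Lie algebroids},
Cambridge University Press, 2005.

\bibitem{M}
\textsc{Mart\'{\i}nez E},
\textsl{Variational calculus on Lie algebroids},
ESAIM Control Optim. Calc. Var. \textbf{14} (2008) 356--380;
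arXiv:math-ph/0603028. Numbered references are to the arXiv version.

\bibitem{N}
\textsc{Nistor V},
\textsl{Groupoids and the integration of Lie algebroids},
J. Math. Soc. Japan \textbf{52} (2000) 847--868.

\bibitem{P}
\textsc{Palais RS},
\textsl{Foundations of global non-linear analysis},
Benjamin, 1968.

\bibitem{St}
\textsc{Stefan P},
\textsl{Accessible sets, orbits, and foliations with singularities},
Proc. London Math. Soc. (3) \textbf{29} (1974) 699--713.

\bibitem{Su}
\textsc{Sussmann HJ},
\textsl{Orbits of families of vector fields and integrability of
distributions},
Trans. Amer. Math. Soc. \textbf{180} (1973) 171--188.

\bibitem{W}
\textsc{Weinstein A},
\textsl{Lagrangian mechanics and groupoids},
Fields Inst. Commun. \textbf{7} (1996) 207--231.

\end{thebibliography}

\end{document}
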